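\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\nto}{\nrightarrow}

\begin{document}
\title{A problem of Erd\H{o}s, Hajnal and Rado on stepping up at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relation $\lambda\nto(\kappa_\alpha)^r_{\alpha<\gamma}$ says that the $r$-subsets of $\lambda$ can be colored so that no color $\alpha$ has a homogeneous set of size $\kappa_\alpha$. Erd\H{o}s, Hajnal and Rado asked whether, for infinite $\lambda$, it always implies $2^\lambda\nto(\kappa_\alpha+1)^{r+1}_{\alpha<\gamma}$. The simplest instance left open by their 1965 work is whether the generalized continuum hypothesis (GCH) implies
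$\aleph_{\omega_{\omega+1}+1}\nto(\aleph_{\omega_{\omega+1}},(4)_{\omega})^3$.

In this paper, we prove that it does. Our proof resembles the combination of multi-color patterns and layers of local extrema that Du, Hu, Liu and Wang used for the finite Erd\H{o}s--Rogers problem. More generally, we show that the stepping-up implication holds under GCH for all $\lambda<\aleph_{\omega_{\omega_1}}$, and without any exception if $V=L$.
\end{abstract}

\section{Introduction}
For cardinals $\lambda$ and $\kappa_\alpha$ ($\alpha<\gamma$), we write $\lambda\to(\kappa_\alpha)^r_{\alpha<\gamma}$ if every coloring of the $r$-subsets of $\lambda$ with colors $\alpha<\gamma$ has, for some $\alpha$, a set of size $\kappa_\alpha$ that is homogeneous in color $\alpha$. We call $\kappa_\alpha$ the \textit{target} of color $\alpha$, and $(n)_\mu$ stands for $\mu$ targets equal to $n$. Thus $\lambda\nto(\kappa,(4)_\mu)^3$ says that some $3$-graph on $\lambda$ vertices has no independent set of size $\kappa$ and is a union of $\mu$ many $K_4^{(3)}$-free $3$-graphs. Addition of targets is cardinal addition, so $\kappa+1=\kappa$ for infinite $\kappa$.

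The stepping-up method of Erd\H{o}s, Hajnal and Rado \cite{EHR} turns a coloring of $r$-sets into a coloring of $(r+1)$-sets on an exponentially larger ground set. It is hardest to apply when one target is large and the others are as small as possible. In the finite setting, that range has seen rapid progress. Du, Hu, Liu and Wang \cite{DHLW1} determined the growth of the Erd\H{o}s--Rogers function $f^{(4)}_{5,s}(N)$ for $s\ge 11$ by combining multi-color patterns with multi-layer extremum structures. Their method then led to a double-exponential lower bound for the Ramsey number $r_4(5,n)$, see \cite{DHLW2,FLLN}. This work concerns the infinite setting, where the basic question is the following.

\begin{problem}[Erd\H{o}s, Hajnal and Rado, see \cite{EH,Bloom}]\label{general}
Let $\lambda$ be infinite, $2\le r<\omega$, $\gamma\ge2$, and $\kappa_\alpha>r$ for all $\alpha<\gamma$. Does
$\lambda\nto(\kappa_\alpha)^r_{\alpha<\gamma}$ imply $2^\lambda\nto(\kappa_\alpha+1)^{r+1}_{\alpha<\gamma}$?
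\end{problem}

The negative stepping-up lemma of Erd\H{o}s, Hajnal, M\'at\'e and Rado \cite[\S24]{EHMR} gives a positive answer in many cases, see also \cite{HL}. These include the case where all targets are finite, the case where two targets are infinite and one of them is regular, and further cases with $r\ge3$. The main case it misses is $r=2$ with one singular target and all other targets finite.

This case resists even under GCH. It was shown in \cite{EHR} that GCH implies $\aleph_{\omega+1}\nto(\aleph_{\omega+1},(3)_\omega)^2$. Blowing up the vertices gives $\lambda\nto(\lambda,(3)_\omega)^2$ for $\lambda=\aleph_{\omega_{\omega+1}}$, since this cardinal has cofinality $\aleph_{\omega+1}$. Whether the last relation can be stepped up is Problem~2 in the list of Erd\H{o}s and Hajnal \cite{EH}. As far as we know, it has remained open.

\begin{problem}[Erd\H{o}s, Hajnal and Rado \cite{EHR,EH}]\label{special}
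Does GCH imply
$$\aleph_{\omega_{\omega+1}+1}\nto(\aleph_{\omega_{\omega+1}},(4)_\omega)^3\,?$$
\end{problem}

In this paper, we answer Problem \ref{special} affirmatively. It is the case $\mu=\omega$, $\nu=\aleph_\omega$, $\lambda=\aleph_{\omega_{\omega+1}}$ of the following theorem, in which (i) holds.

\begin{theorem}\label{main}
Assume GCH. Let $\mu$ and $\nu$ be infinite cardinals with $\cf\nu\le\mu<\nu$, and let $\lambda$ be a singular cardinal of cofinality $\nu^+$. Suppose that either
\begin{enumerate}
\item[(i)] for some cardinal $\rho_0<\nu$, at most $\mu$ cardinals lie between $\rho_0$ and $\nu$, or
\item[(ii)] Jensen's principle $\square_\nu$ holds.
\end{enumerate}
Then $\lambda^+\nto(\lambda,(4)_\mu)^3$.
\end{theorem}

The plan of the proof resembles that of \cite{DHLW1}. There, the base coloring takes care of long monotone $\delta$-sequences. A set with no such sequence is organized into layers by its local extrema, and extra edges are placed on the extremal configurations according to a multi-color pattern on the $\delta$-values. A set of singular size presents the same difficulty, since it may consist of short monotone pieces separated by local extrema. Our main new ingredient is the pattern that catches such sets (Lemma \ref{pattern}). It colors whole intervals of $\nu^+$, and we build it greedily from a refinement of the Milner--Rado decomposition \cite{MR}.

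Under GCH, Theorem \ref{main} turns out to be the only missing case of Problem \ref{general}.

\begin{corollary}\label{cor}
Assume GCH. Then Problem \ref{general} has a positive answer whenever $r\ge3$ or $\lambda<\aleph_{\omega_{\omega_1}}$. If moreover $\square_\nu$ holds for every singular $\nu$, then the answer is positive in all cases.
\end{corollary}

By Jensen \cite{Jensen}, all these hypotheses hold if $V=L$. Hence the stepping-up implication is consistent with ZFC in full generality. We do not decide whether it is provable in ZFC.

\section{Properties of the transfinite stepping-up technique}\label{sec2}
The facts in this section are standard, see \cite{EHR,EHMR}, and we include their short proofs. Let $W=\{0,1\}^\lambda$, and fix a well-ordering $<$ of $W$ of type $2^\lambda$. For $x\ne y$, let $\delta(x,y)$ be the first coordinate at which $x$ and $y$ differ. We call the values of $\delta$ \textit{levels}.

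A pair $x<y$ has \textit{sign} $+$ if $x$ precedes $y$ lexicographically, and sign $-$ otherwise. The \textit{sign word} of $x_0<\cdots<x_r$ lists the signs of its $r$ consecutive pairs, and its \textit{$\delta$-sequence} is $(\delta_i)_{i<r}$, where $\delta_i=\delta(x_i,x_{i+1})$. A set is \textit{aligned} if all its pairs have the same sign. For a finite set, this means that the sign word is constant. An aligned set is \textit{straight} if $\delta(x,y)<\delta(y,z)$ for all its triples $x<y<z$, and \textit{reversed} if the opposite inequality always holds.
\medskip

\textbf{Property I.} If $x<y<z$ is aligned, then $\delta(x,y)\ne\delta(y,z)$ and $\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}$.
\medskip

\textbf{Property II.} For $x<y$ in a straight set, $\delta(x,y)$ depends only on $x$ and increases with $x$. In a reversed set, it depends only on $y$ and decreases with $y$. So a straight or reversed set of size $\kappa+1$ has $\kappa$ levels, and any $r$ of them form the $\delta$-sequence of one of its $(r+1)$-subsets.
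\medskip

Property I is immediate from the definition of the lexicographic order, and Property II follows from it.

Now let $Q$ be an aligned set whose order type is an infinite cardinal $\kappa$. For $x\in Q$, the level $\delta(x,y)$ is non-increasing in $y>x$, so it is eventually equal to some $\varepsilon(x)$. The fibers of $\varepsilon$ are the \textit{blocks} of $Q$. Given $x<y$, Property I with a large $z\in Q$ shows that $\varepsilon(x)=\min\{\delta(x,y),\varepsilon(y)\}$ and $\delta(x,y)\neq\varepsilon(y)$. This gives the next two properties.
\medskip

\textbf{Property III.} The function $\varepsilon$ is non-decreasing, and each block is a bounded interval of $Q$. For $x<y$, we have $\delta(x,y)=\varepsilon(x)$ if $x$ and $y$ lie in different blocks, and $\delta(x,y)>\varepsilon(x)$ otherwise.
\medskip

\textbf{Property IV.} A subset of $Q$ meeting each block at most once is straight. In particular, if $\kappa$ is regular, then $Q$ has a straight subset of size $\kappa$.
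\medskip

Thus the levels between large blocks are local minima of the $\delta$-sequence, and they form a second layer above the blocks. They correspond to the local maxima of \cite{DHLW1}, where binary digits are read from the other end.

For $r\ge2$, let $w_r$ be the word $(+,-,+,+,\ldots,+)$ of length $r$. In particular, $w_2=(+,-)$.
\medskip

\textbf{Property V.} A set with no subset of sign word $w_r$ is a finite union of aligned sets. The same holds with the two signs exchanged.
\medskip

Indeed, among the points that are not the larger element of a $+$ pair, all signs are $-$. For every other point $y$, let $\ell(y)$ be the largest $\ell\le r-2$ such that $y$ begins a chain of $\ell$ consecutive $+$ pairs. Among points with a common value $\ell(y)<r-2$, all signs are $-$. Among those with $\ell(y)=r-2$, all signs are $+$, as otherwise $w_r$ would appear.

Finally, when $\lambda$ is singular, we put $\theta=\cf\lambda$ and fix an increasing sequence of cardinals $(\lambda_i)_{i<\theta}$ cofinal in $\lambda$, with $\lambda_0\ge\theta$. For $d<\lambda$, let $\iota(d)$ be the least $i$ with $d<\lambda_i$. We write $\xi(x,y)=\iota(\delta(x,y))$.

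\section{The negative relation for $\lambda^+$}\label{sec3}
Throughout this section, we work under the hypotheses of Theorem \ref{main}, so $\theta=\nu^+$. The construction starts from two colorings on $\theta$. The first is classical.

\begin{lemma}[Erd\H{o}s, Hajnal and Rado \cite{EHR}]\label{base}
If $\nu$ is singular and $2^\nu=\nu^+$, then $\nu^+\nto(\nu^+,(3)_{\cf\nu})^2$.
\end{lemma}

The second is our multi-color pattern. A \textit{task} is a sequence $(I_i)_{i<\nu\cdot\nu}$ of non-empty intervals of $\theta$ such that $I_i$ lies entirely below $I_j$ whenever $i<j$. Here and below, products of order types are ordinal products, and $\otp A$ is the order type of $A$.

\begin{lemma}\label{pattern}
There is a set $C$ of at most $\mu$ colors, and there are sets $S_c(b),G_c(b)\subseteq b$ for $c\in C$ and $b<\theta$, such that the following hold.
\begin{enumerate}
\item[(a)] If $u\in S_c(b)$, then $G_c(u)\cap G_c(b)=\emptyset$.
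\item[(b)] For every $u<\theta$, every task, and every sufficiently large $b<\theta$, some interval of the task is contained in $\bigcup\{G_c(b): c\in C,\ u\in S_c(b)\}$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{pattern}.} By GCH there are $\theta^\nu=\theta$ tasks, and we list them as $(\mathcal I_t)_{t<\theta}$. A task \textit{lies below} $b$ if all its intervals are subsets of $b$. Since $\theta$ is regular, each task lies below every sufficiently large $b$.
\medskip

\textbf{Case 1.} Hypothesis (i) holds. We may assume $\rho_0\ge\mu$. Let $R$ be the set of cardinals in $[\rho_0,\nu)$, so $|R|\le\mu$. Write each $b<\theta$ as an increasing union of sets $T_\rho(b)$, $\rho\in R$, with $|T_\rho(b)|\le\rho$.

Fix $\rho\in R$ and put $\sigma=\rho^+$. Let $\Omega=\Omega_\rho$ be the set of all finite ordinal products of regular cardinals from $[\sigma,\nu)$, including the empty product $1$. Then $|\Omega|\le\mu<\sigma$. We need two claims of Milner--Rado type.

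\begin{claim}\label{union}
If $\beta\in\Omega$, then a union of fewer than $\sigma$ sets of ordinals, each of order type less than $\beta$, has order type less than $\beta$.
\end{claim}
\noindent\textit{Proof of Claim \ref{union}.} We use induction on the number of factors, the case $\beta=1$ being trivial. Let $\beta=\beta'\cdot\tau$ with $\tau\ge\sigma$ regular, and suppose that the union contains $\tau$ consecutive copies of $\beta'$. By induction, each copy meets one of the sets in order type $\beta'$. As $\tau$ is regular, the same set does so for $\tau$ copies. This set has order type at least $\beta$, a contradiction.\hfill$\Box$

\begin{claim}\label{split}
Every set $A$ of ordinals with $\otp A=\alpha<\theta$ is a union of sets $A_\beta$, indexed by the $\beta\in\Omega$ with $\beta\le\alpha$, such that $\otp A_\beta<\beta\cdot\sigma$.
\end{claim}
\noindent\textit{Proof of Claim \ref{split}.} We use induction on $\alpha$, the case $\alpha\le1$ being trivial. By Claim \ref{union}, applied to $\beta\cdot\sigma$, it suffices to write $A$ as a union of fewer than $\sigma$ sets, each of which has such a covering with indices at most $\alpha$. This settles the cases where $\alpha$ is a successor or $\cf\alpha<\sigma$.

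Otherwise, $\tau=\cf\alpha$ lies in $[\sigma,\nu)$, because $\nu$ is singular. Cut $A$ into consecutive non-empty pieces $A^i$, $i<\tau$, each of order type less than $\alpha$. Cover each $A^i$ by sets $A^i_\beta$ with $\beta\le\otp A^i$, using induction. Since $|\Omega|<\tau$, there is $i_0<\tau$ such that any $\beta$ with $A^i_\beta\ne\emptyset$ for some $i\ge i_0$ has this property for $\tau$ many $i$.

For such a $\beta$, there are $\tau$ pieces of order type at least $\beta$, so $\beta\cdot\tau\le\alpha$. Moreover, $\bigcup_{i\ge i_0}A^i_\beta$ has order type at most $\beta\cdot\tau$. For $\tau>\sigma$, this holds because $\beta\cdot\sigma\cdot\tau=\beta\cdot\tau$. For $\tau=\sigma$, it holds because every proper initial segment has order type less than $\beta\cdot\sigma$ by Claim \ref{union}. We may therefore give this union the index $\beta\cdot\tau$.

The set $A$ is covered by at most $\mu$ such unions together with $\bigcup_{i<i_0}A^i$, and the induction hypothesis applies to the latter.\hfill$\Box$
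\medskip

Keeping $\rho$ fixed, we construct sets $G_\beta(b)\subseteq b$ for $\beta\in\Omega$ by recursion on $b$, with the following property.
\begin{itemize}
\item[($\ast$)] $\otp G_\beta(b)<\beta\cdot\sigma$, and $G_\beta(u)\cap G_\beta(b)=\emptyset$ for all $u\in T_\rho(b)$.
\end{itemize}
Consider any $t\in T_\rho(b)$ such that $\mathcal I_t$ lies below $b$. For each $u\in T_\rho(b)$ and $\beta\in\Omega$, the set $G_\beta(u)$ meets at most $\rho$ intervals of $\mathcal I_t$ in order type at least $\beta$, by ($\ast$). There are at most $\rho$ pairs $(u,\beta)$, while $\mathcal I_t$ has $\nu>\rho$ intervals. Hence we can choose an interval $I$ of $\mathcal I_t$ with $\otp(G_\beta(u)\cap I)<\beta$ for all these pairs. By Claim \ref{union}, the set
$$U_\beta=I\cap\bigcup_{u\in T_\rho(b)}G_\beta(u)$$
has order type less than $\beta$, for every $\beta\in\Omega$.

For $a\in I$, let $h(a)$ be the least $\beta$ with $a\in U_\beta$, and put $h(a)=\infty$ if there is none. Apply Claim \ref{split} to each fiber of $h$. For $\beta\in\Omega$, the fiber $h^{-1}(\beta)$ has order type less than $\beta$, so its covering uses only indices smaller than $\beta$. Consequently, on every fiber, a covering set with index $\beta'$ is disjoint from $U_{\beta'}$.

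Let $G_{\beta'}(b)$ be the union of the covering sets with index $\beta'$, taken over all fibers and all $t$ as above. This is a union of at most $\rho$ sets, so ($\ast$) holds by Claim \ref{union}. Note that each chosen interval $I$ is contained in $\bigcup_{\beta'}G_{\beta'}(b)$.

Now let $C=\{(\rho,\beta):\rho\in R,\ \beta\in\Omega_\rho\}$. For $c=(\rho,\beta)$, put $S_c(b)=T_\rho(b)$, and let $G_c(b)$ be the set $G_\beta(b)$ constructed for $\rho$. Then (a) follows from ($\ast$). For (b), given $u$ and $\mathcal I_t$, take any $b>u,t$ such that $\mathcal I_t$ lies below $b$, and choose $\rho$ with $u,t\in T_\rho(b)$. The interval chosen for $t$ at stage $b$ is as required.
\medskip

\textbf{Case 2.} Hypothesis (ii) holds. By a theorem of Todorcevic \cite[\S7.3]{Tod}, $\square_\nu$ gives a function $\varrho:[\theta]^2\to\nu$ such that $|\{a<b:\varrho(a,b)\le\zeta\}|\le|\zeta|+\aleph_0$ for all $b<\theta$ and $\zeta<\nu$, and such that for all $a<u<b$,
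$$\varrho(a,b)\le\max\{\varrho(a,u),\varrho(u,b)\},\qquad \varrho(a,u)\le\max\{\varrho(a,b),\varrho(u,b)\}.$$
Let $R$ be a set of at most $\mu$ cardinals in $[\mu,\nu)$ that is cofinal in $\nu$, and put $T_\rho(b)=\{a<b:\varrho(a,b)\le\rho\}$. These sets increase with $\rho$, have size at most $\rho$, and exhaust $b$. Moreover,
\begin{equation}\label{coh}
u\in T_\rho(b)\quad\text{implies}\quad T_\rho(u)=T_\rho(b)\cap u.
\end{equation}

The colors are the pairs $c=(\rho,\rho')$ from $R$ with $\rho\le\rho'$, and $S_c(b)=T_\rho(b)$. We define $G_c(b)$ by recursion on $b$. Call an interval $I\subseteq b$ \textit{available} if it is disjoint from $T_{\rho'}(b)$ and from $G_c(u)$ for all $u\in T_\rho(b)$. For each $t\in T_\rho(b)$ such that $\mathcal I_t$ has an available interval, choose one. Let $G_c(b)$ be the union of these at most $\rho$ intervals. Then (a) holds.

For (b), take $b$ and $\rho$ as at the end of Case 1. Cut $\mathcal I_t$ into $\nu$ consecutive groups of $\nu$ intervals each, and let $p_\alpha$ be the least point covered by the $\alpha$th group. Since $|R|\le\rho$, there are $\rho'\ge\rho$ in $R$ and $A\subseteq\rho^+$ of size $\rho^+$ such that $p_\alpha\in T_{\rho'}(b)$ for all $\alpha\in A$. For $\alpha\in A$, choose an interval $J_\alpha$ of the $\alpha$th group that is disjoint from $T_{\rho'}(b)$. The points $p_\alpha$ separate these intervals, so an interval disjoint from $T_{\rho'}(b)$ meets at most one $J_\alpha$.

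Let $c=(\rho,\rho')$. By (\ref{coh}), the sets $G_c(u')$ with $u'\in T_\rho(b)$ together consist of at most $\rho$ intervals, all disjoint from $T_{\rho'}(b)$. Hence some $J_\alpha$ is available, and $G_c(b)$ contains an interval of $\mathcal I_t$.\hfill$\Box$
\medskip

Let $\phi:[\theta]^2\to\mu$ be given by Lemma \ref{base}. Thus $\phi$ has no monochromatic triangle in a non-zero color, and no homogeneous set of size $\theta$ in color $0$. Let $C$, $S_c$ and $G_c$ be given by Lemma \ref{pattern}.

By GCH, the set $W=\{0,1\}^\lambda$ has order type $\lambda^+$. For each $y\in W$, fix an injection $e_y$ from $\{x:x<y\}$ into $\lambda$, and put $\eta(x,y)=\iota(e_y(x))$. Then
\begin{equation}\label{fiber}
|\{x<y:\eta(x,y)\le i\}|\le\lambda_i\qquad\text{for all $y\in W$ and $i<\theta$.}
\end{equation}
We define a $3$-graph $H$ on $W$ as the union of the following classes of triples $x<y<z$, where $0<n<\mu$ and $c\in C$.
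\begin{enumerate}
\item[\textbf{($\Lambda$)}] The sign word is $(+,-)$.
\item[\textbf{($\Xi_n$)}] The triple is straight, $\xi(x,y)\neq\xi(y,z)$, and $\phi(\xi(x,y),\xi(y,z))=n$.
\item[\textbf{($\Xi'_n$)}] $\eta(x,y)\ne\eta(x,z)$ and $\phi(\eta(x,y),\eta(x,z))=n$.
\item[\textbf{($\Gamma_c$)}] The triple is straight, and for $b=\xi(y,z)$ we have $\xi(x,y)\in S_c(b)$ and $\eta(x,y)=\eta(x,z)\in G_c(b)$.
\end{enumerate}
There are at most $\mu$ classes. To prove Theorem \ref{main}, it suffices to show that each class is $K_4^{(3)}$-free and that $H$ has no independent set of size $\lambda$.

\subsection{Each class of $H$ is $K_4^{(3)}$-free}
Suppose that all four triples of $w<x<y<z$ belong to one class.

For \textbf{($\Lambda$)}, the triple $(w,x,y)$ gives the pair $(x,y)$ the sign $-$, while $(x,y,z)$ gives it the sign $+$. For \textbf{($\Xi'_n$)}, the values $\eta(w,x)$, $\eta(w,y)$, $\eta(w,z)$ are distinct and form a triangle of color $n$ under $\phi$. Both are impossible.

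In the two remaining cases, the four points form a straight set. By Property II, we may write
$$u_0=\xi(w,x)=\xi(w,y),\qquad u_1=\xi(x,y),\qquad b=\xi(y,z).$$
For \textbf{($\Xi_n$)}, the triples $(w,x,y)$, $(w,y,z)$ and $(x,y,z)$ show that $u_0,u_1,b$ form a triangle of color $n$, a contradiction.

For \textbf{($\Gamma_c$)}, the triple $(w,x,y)$ gives $\eta(w,y)\in G_c(u_1)$, and $(w,y,z)$ gives $\eta(w,y)\in G_c(b)$. However, $(x,y,z)$ gives $u_1\in S_c(b)$. This contradicts Lemma \ref{pattern}(a).

\subsection{$H$ has no independent set of size $\lambda$}
Suppose that $Q$ is independent in $H$ and $|Q|=\lambda$. By \textbf{($\Lambda$)} and Property V, we may assume that $Q$ is aligned and has order type $\lambda$. We first show that the second layer of $Q$ is eventually confined to a single value of $\iota$.

\begin{claim}\label{layer}
The value $\iota(\varepsilon(x))$ is eventually constant on $Q$.
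\end{claim}
\noindent\textit{Proof of Claim \ref{layer}.} Let $x<y$ in $Q$ satisfy $\iota(\varepsilon(x))\ne\iota(\varepsilon(y))$, and take $z$ in a later block than $y$. By Properties III and IV, the triple $(x,y,z)$ is straight, with $\xi(x,y)=\iota(\varepsilon(x))$ and $\xi(y,z)=\iota(\varepsilon(y))$. It lies in no class \textbf{($\Xi_n$)}, so $\phi$ gives this pair of values color $0$. Hence $\iota\circ\varepsilon$ takes fewer than $\theta$ values. It is non-decreasing and $Q$ has cofinality $\theta$, so it is eventually constant.\hfill$\Box$
\medskip

After deleting an initial segment of $Q$, we may therefore assume that there is $u<\theta$ such that
\begin{equation}\label{cross}
\xi(x,y)=u\quad\text{whenever $x,y\in Q$ lie in different blocks.}
\end{equation}

\begin{claim}\label{interval}
For every $i<\theta$, there are $g_i<\theta$ and a set $Y_i$ among the first $\lambda_i^+$ points of $Q$ with the following property. For each $y\in Q$ above $Y_i$, some $x\in Y_i$ satisfies $i<\eta(x,y)<g_i$.
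\end{claim}
\noindent\textit{Proof of Claim \ref{interval}.} For $x\in Q$, the set $\{\eta(x,y):y\in Q,\ y>x\}$ is homogeneous in color $0$ under $\phi$, because $Q$ contains no triple from any \textbf{($\Xi'_n$)}. So it has a strict upper bound $g(x)<\theta$. Since $\lambda_i^+>\theta$ is regular, $g$ takes a constant value $g_i$ on a set $Y_i$ consisting of $\lambda_i^+$ of the first $\lambda_i^+$ points. For $y$ above $Y_i$, inequality (\ref{fiber}) gives $x\in Y_i$ with $\eta(x,y)>i$.\hfill$\Box$
\medskip

Since $\theta$ is regular and larger than $\nu$, we can choose $i_\alpha<\theta$ for $\alpha<\nu\cdot\nu$ such that $g_{i_\alpha}\le i_{\alpha'}$ whenever $\alpha<\alpha'$. The open intervals $I_\alpha=(i_\alpha,g_{i_\alpha})$ are non-empty by Claim \ref{interval}, so they form a task. Choose $b_0\ge u$ such that Lemma \ref{pattern}(b) holds for $u$, this task, and every $b>b_0$.

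Let $Y=\bigcup_\alpha Y_{i_\alpha}$. The $i_\alpha$ are bounded in $\theta$, so $Y$ is bounded in $Q$ and $|Y|<\lambda$. Hence $\lambda$ points of $Q$ lie in blocks later than all blocks meeting $Y$. To each such point $y$, associate its first $\lambda_{b_0}$ coordinates and the function $x\mapsto\eta(x,y)$ on $Y$. By GCH there are fewer than $\lambda$ possibilities, so two such points $y<z$ receive the same data. In particular, $b=\xi(y,z)>b_0$.

By the choice of $b_0$, some $I_\alpha$ is contained in $\bigcup\{G_c(b):u\in S_c(b)\}$. By Claim \ref{interval}, some $x\in Y_{i_\alpha}$ has $\eta(x,y)\in I_\alpha$. Thus there is $c\in C$ with
$$u\in S_c(b)\qquad\text{and}\qquad\eta(x,y)=\eta(x,z)\in G_c(b).$$
By (\ref{cross}), we have $\xi(x,y)=u<b=\xi(y,z)$, so the triple $(x,y,z)$ is straight. It therefore belongs to \textbf{($\Gamma_c$)}, which contradicts the independence of $Q$.

This proves Theorem \ref{main}.

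\section{Proof of Corollary \ref{cor}}\label{sec4}
In this section, we assume GCH and reduce Problem \ref{general} to Theorem \ref{main}. The reduction uses only classical ideas from \cite{EHR,EHMR}, and most of the cases it passes through are known. We include them so that the argument can be checked in one place. Besides Ramsey's theorem and Lemma \ref{base}, we use the following results, all of which can be found in \cite{EHMR}.

\begin{fact}[GCH]\label{facts}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item[(a)] $\kappa\to(\kappa,\omega)^2$.
\item[(b)] If $r\ge1$, $|\gamma|<\kappa$ and $\kappa\to(\kappa_\alpha)^r_{\alpha<\gamma}$, then $\kappa^+\to(\kappa_\alpha)^{r+1}_{\alpha<\gamma}$.
\item[(c)] If $\sigma<\kappa$ are infinite regular cardinals, $\mu<\sigma$, and $\rho^{<\sigma}<\kappa$ for all $\rho<\kappa$, then $\kappa\to(\kappa,(\sigma)_\mu)^2$.
\item[(d)] $\kappa^+\nto(3)^2_\kappa$ and $\kappa^+\nto(\kappa^+,(\cf\kappa)^+)^2$.
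\item[(e)] Let $\kappa$ be singular, and color its pairs with fewer than $\kappa$ colors. Then there are disjoint sets $B_i$, $i<\cf\kappa$, whose sizes exceed $\cf\kappa$ and increase to $\kappa$, such that the color of a pair $x\in B_i$, $y\in B_j$ with $i\le j$ depends only on $i$ and $j$.
\end{enumerate}
\end{fact}

\begin{observation}\label{obs}
If $\lambda$ is singular, then every aligned set $Q$ of size $\lambda$ contains a straight $4$-set with $\iota(\delta_0)<\iota(\delta_1)=\iota(\delta_2)$.
\end{observation}
\noindent\textit{Proof of Observation \ref{obs}.} We may assume that $Q$ has order type $\lambda$. Let $x_0=\min Q$ and $i=\iota(\varepsilon(x_0))$. By Property IV, there is a straight set of size $\lambda_i^+$ beyond the first block. It remains straight when $x_0$ is added. Two of its $\lambda_i^+$ levels have the same value of $\iota$, larger than $i$, and Property II gives the required $4$-set.\hfill$\Box$
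\medskip

Let $f$ witness $\lambda\nto(\kappa_\alpha)^r_{\alpha<\gamma}$. Any infinite set of colors contains an $\omega$-sequence with non-decreasing targets. By shifting the colors along that sequence, we can \textit{free} finitely many of them, so that $f$ does not use them and remains a witness.

\subsection{The case $r\ge3$}
The \textit{$\delta$-word} of an aligned $(r+1)$-set lists the $r-1$ comparisons between consecutive terms of its $\delta$-sequence, with $+$ for an increase and $-$ for a decrease.
\medskip

\textbf{Case 1.} $\gamma$ is infinite. Color each straight or reversed $(r+1)$-set by applying $f$ to its levels. Every other $(r+1)$-set has a non-constant sign word, or is aligned and has a non-constant $\delta$-word. Give each such sign word and each such $\delta$-word its own freed color.

No $(r+2)$-set is homogeneous in a freed color, since its first and last $r+1$ points cannot have the same non-constant word. All words have length at least $2$, so a set homogeneous in any other color is straight or reversed. Property II finishes this case.
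\medskip

\textbf{Case 2.} $\gamma$ is finite. By Ramsey's theorem, we may assume that $\kappa_0$ is infinite. If another target is infinite, let it be $\kappa_1$. Call the situation \textit{exceptional} if $r=3$ and $\kappa_1$ is finite.

Color each straight $(r+1)$-set by applying $f$ to its levels. Give color $1$ to the sets with sign word $w_r$. Unless the situation is exceptional, also give color $1$ to the aligned sets with $\delta$-word $w_{r-1}$. Give color $0$ to all remaining sets. Homogeneous sets in colors $\alpha\ge2$ are straight, so Property II applies to them.

For $n\ge3$, consider a word of length $n+1$ whose first $n$ letters and last $n$ letters each form either $w_n$ or a constant word. Such a word must be constant. Hence a set of size at least $r+2$ that is homogeneous in color $1$ is aligned. If $r\ge4$, the same remark applied to $\delta$-words shows that it is straight. In the exceptional situation, it is straight by definition. If $r=3$ and $\kappa_1$ is infinite, all its $\delta$-words begin with $+$, so it is straight once its maximum, if any, is removed. In each case, Property II shows that its size is less than $\kappa_1+1$.

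Now let $Q$ be homogeneous in color $0$, with $|Q|=\kappa_0$. By Property V, we may assume that $Q$ is aligned and has order type $\kappa_0$. By Properties II and IV, it has fewer than $\kappa_0$ blocks. Hence $\kappa_0$ is singular, and some block other than the first contains two points $x_1<x_2$. Take $x_0$ from the first block, and $x_3,\ldots,x_r$ from distinct later blocks. By Property III, the resulting $\delta$-word is $w_{r-1}$. This is a contradiction unless the situation is exceptional.

It remains to treat the exceptional situation with $\kappa_0$ singular. Fact \ref{facts}(a),(b) and Ramsey's theorem give $\lambda\le\kappa_0$. So it suffices to show that $2^{\kappa_0}\nto(\kappa_0,5)^4$, and we may take $\lambda=\kappa_0$. Repeat the construction with $f$ replaced by the coloring that gives $d<d'<d''$ color $1$ if $\iota(d)<\iota(d')=\iota(d'')$, and color $0$ otherwise. This coloring has no homogeneous $4$-set in color $1$, so the stepped-up coloring has no homogeneous $5$-set in color $1$. Property V and Observation \ref{obs} take care of color $0$.

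\subsection{The case $r=2$}
Let $\mu=|\gamma|$. We first dispose of three cases.
\medskip

\textbf{Case 1.} Some target exceeds $\lambda$. The class \textbf{($\Lambda$)} is $K_4^{(3)}$-free. By Properties V, IV and II, an independent set of size $\lambda^+$ would have $\lambda^+$ levels, which is impossible. Hence $2^\lambda\nto(\lambda^+,4)^3$, and this suffices.
\medskip

\textbf{Case 2.} Two targets $\kappa_0,\kappa_1$ are infinite, and $\kappa_1$ is regular. Color straight triples by $f$. Give color $0$ to the triples with sign word $(+,-)$, and color $1$ to all remaining triples. By Property V, an infinite homogeneous set in color $0$ or $1$ has an aligned subset of the same size. In color $0$ this subset is straight. In color $1$, if its size is $\kappa_1$, it has a straight subset of that size by Property IV. Homogeneous sets in the other colors are straight, so Property II finishes this case.

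This also covers infinitely many infinite targets, as we can free one of their colors and lower its target to $\omega$.
\medskip

\textbf{Case 3.} $\mu$ is infinite and $\lambda\le\mu^+$. By Fact \ref{facts}(d), we may assume that $f$ has $\mu$ colors and no monochromatic triangle. Color an aligned triple by the $f$-color of its levels, together with whether it is straight or reversed. Color any other triple by its sign word. By Property II, this shows that $2^\lambda\nto(4)^3_\mu$.
\medskip

From now on, assume that none of these cases applies, and read $\mu^+$ as $\omega$ if $\mu$ is finite. Then only finitely many targets are infinite, all targets are at most $\lambda$, and $\mu^+<\lambda$. (For finite $\mu$, the case $\lambda=\omega$ is excluded by Ramsey's theorem.) Let $\kappa$ be the maximum of $\mu^+$ and the infinite targets. Then $\kappa\to(\kappa_\alpha)^1_{\alpha<\gamma}$, so Fact \ref{facts}(b) forces $\kappa=\lambda$. We may thus assume that $\kappa_0=\lambda$. Any other infinite target is singular, and if there is one, then $\lambda$ is singular too.

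Put $\theta=\cf\lambda$. Suppose that $\kappa_\alpha>\theta$ for some $\alpha\ge1$. Cut $\lambda$ into $\theta$ parts of size less than $\lambda$, and use color $0$ inside the parts and color $\alpha$ between them. This shows that $\lambda\nto(\lambda,\theta^+)^2$, and Case 2 applies with $\kappa_\alpha$ lowered to $\theta^+$. So we may assume that $\kappa_\alpha<\theta$ for all $\alpha\ge1$. Then
\begin{equation}\label{cof}
\theta\nto(\theta,(\kappa_\alpha)_{1\le\alpha<\gamma})^2.
\end{equation}
This is trivial if $\theta=\lambda$. Otherwise, the sets $B_i$ from Fact \ref{facts}(e) must be homogeneous in color $0$, and the induced coloring of pairs of indices witnesses (\ref{cof}).

Suppose that $\theta\le\mu^+$. Then $\mu$ is infinite, by (\ref{cof}) and Ramsey's theorem, and $\lambda$ is singular. By Fact \ref{facts}(d), there is a coloring $\phi$ of $[\theta]^2$ with $\mu$ non-zero colors and no monochromatic triangle. The classes \textbf{($\Lambda$)} and \textbf{($\Xi_n$)} defined from $\phi$ are $K_4^{(3)}$-free. By Property V and Observation \ref{obs}, their union has no independent set of size $\lambda$, as required.

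So assume that $\mu^+<\theta$. Let $\sigma$ be the maximum of $\mu^+$ and the cardinals $\kappa_\alpha^+$, where $\alpha\ge1$ and $\kappa_\alpha$ is infinite. Then $\sigma\le\theta$. We claim that $\theta=\nu^+$ for some $\nu$ with $\cf\nu<\sigma$. If $\sigma=\theta$, then $\theta$ is the successor of a singular target, and the claim holds. If $\sigma<\theta$, it follows from (\ref{cof}), Fact \ref{facts}(c) and GCH. By the definition of $\sigma$, there are two possibilities.

The first is that $\cf\nu<\kappa_\alpha$ for some $\alpha\ge1$. Then $(\cf\nu)^+<\kappa_\alpha$, as $\kappa_\alpha$ is singular. Take the coloring of $[\theta]^2$ from the second relation of Fact \ref{facts}(d), and blow it up to $\lambda$, using color $0$ inside the parts. This gives $\lambda\nto(\lambda,(\cf\nu)^+)^2$, and Case 2 applies again.

The second is that $\cf\nu\le\mu<\nu$. It then suffices to show that $\lambda^+\nto(\lambda,(4)_\mu)^3$. If $\lambda=\theta$, use the classes \textbf{($\Lambda$)} and \textbf{($\Xi_n$)} with $\xi=\delta$ and with $\phi$ from Lemma \ref{base}. Properties V, IV and II show that their union has no independent set of size $\lambda$. If $\lambda$ is singular, apply Theorem \ref{main}. Its hypothesis (i) holds when $\lambda<\aleph_{\omega_{\omega_1}}$, since then $\lambda\ge\aleph_{\nu^+}$ forces $\nu<\aleph_{\omega_1}$. Its hypothesis (ii) holds under the additional assumption of the corollary.

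This proves Corollary \ref{cor}.\hfill$\Box$

\section{Concluding Remarks}
We have proved that GCH implies $\aleph_{\omega_{\omega+1}+1}\nto(\aleph_{\omega_{\omega+1}},(4)_\omega)^3$, which settles Problem \ref{special}. The ground set in Theorem \ref{main} is as large as possible. Indeed, two applications of Fact \ref{facts}(b), starting from $\lambda\to(\lambda,(4)_\mu)^1$, give $\lambda^{++}\to(\lambda,(4)_\mu)^3$.

For Problem \ref{general}, we have obtained a positive answer in $L$ but not in ZFC. Under GCH, the only obstacle is Lemma \ref{pattern}. Our first proof of it spends one color for each finite product of regular cardinals in a final segment below $\nu$, and our second proof needs $\square_\nu$. The smallest case covered by neither is $\mu=\omega$ and $\nu=\aleph_{\omega_1\cdot\omega}$, in a model where $\square_\nu$ fails. We do not know whether Theorem \ref{main} remains true there.

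Without GCH, a second difficulty appears. The function $\eta$ comes from the equality $2^\lambda=\lambda^+$, and we see no substitute for it when $2^\lambda$ is larger. A counterexample to Problem \ref{general}, if there is one, must involve a failure of GCH or a failure of square at a singular cardinal.

\end{document}
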